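\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The endpoint exponent for absolute Ces\`aro boundedness]{On the endpoint exponent for absolutely Ces\`aro bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $1\le p<\infty$, every absolutely Ces\`aro bounded operator on a closed subspace of $L^p(\Omega)$ is $\min\{p,2\}$-absolutely Ces\`aro bounded. No positivity is assumed, the exponent is optimal, and the hypothesis can be relaxed to mean-L-stability. For $1<p<2$, this answers a question of Cuny. We then show that the result is not a consequence of type: for each $1<p\le 2$, some uniformly convex Banach lattice of type $p$ carries a positive absolutely Ces\`aro bounded operator which is not $p$-absolutely Ces\`aro bounded. As an application, mean Li--Yorke chaos implies distributional chaos on all $L^p$-spaces with $1\le p<\infty$.
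\end{abstract}

\maketitle

\section{Introduction}

Let $T\in\mathcal L(X)$ be a bounded operator on a real or complex Banach space $X$, and let $r>0$. One calls $T$ \emph{$r$-absolutely Ces\`aro bounded} ($r$-ACB) when
\[
C_{r,\mathrm{ac}}(T):=\sup_{\|x\|\le1}\ \sup_{N\ge1}\ \frac1N\sum_{n=0}^{N-1}\|T^nx\|^r<\infty ,
\]
and one writes ACB for $1$-ACB. The condition goes back to Luo and Hou \cite{Hou} for $r=1$; see also \cite{BBMP20,CCEL}. It becomes stronger as $r$ increases, and the self-improvement problem asks which exponents follow from $r=1$ on a given space.

On Hilbert spaces, ACB implies $2$-ACB, by a theorem of Cohen, Cuny, Eisner and Lin \cite[Theorem~4.4]{CCEL}. Cuny showed that no exponent larger than $2$ can be guaranteed on $L^p$ when $p>2$ \cite[Proposition~2.8]{Cuny}, and asked whether ACB implies $p$-ACB on $L^p$ when $1<p<2$ \cite[Section~2]{Cuny}. Abbar, Arnold and Coine \cite[Theorem~2.1]{AAC} proved this implication for \emph{positive} operators on $L^p$, for all $1<p<\infty$, and Arnold \cite{Arnold} extended it to individually eventually positive operators. For general operators, the best result so far is also due to Arnold \cite[Section~4]{Arnold}: on a space of type $q\in(1,2]$, an ACB operator is $r$-ACB for all $r<q$, and
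\begin{equation}\label{eq:log}
\frac1N\sum_{n=0}^{N-1}\|T^nx\|^q\le C\log(N+1)\,\|x\|^q .
\end{equation}
The endpoint on $L^p$ is left open there. We settle it under a weaker hypothesis, which was studied by Li and Li \cite{LiLi}.

\begin{df}
For $R>0$, let
\[
\Phi_T(R):=\sup_{\|x\|\le1}\ \sup_{N\ge1}\ \frac1N\,\bigl|\{1\le n\le N:\ \|T^nx\|>R\}\bigr| .
\]
The operator $T$ is \emph{mean-L-stable} if $\Phi_T(R)<1$ for some $R>0$.
\end{df}

This is equivalent to the usual definition by \cite[Section~2]{LiLi}. Markov's inequality gives $\Phi_T(R)\le2C_{r,\mathrm{ac}}(T)R^{-r}$, so an operator which is $r$-ACB for some $r>0$ is mean-L-stable. Li and Li proved that mean-L-stability implies ACB for operators on Hilbert spaces and for positive operators on $L^1$ \cite[Theorem~1.2]{LiLi}.

Our main result, Theorem~\ref{main}, says that every mean-L-stable operator on a closed subspace of $L^p(\Omega)$, $1\le p<\infty$, is $\min\{p,2\}$-ACB. For $1<p\le2$, this removes positivity from the theorem of Abbar, Arnold and Coine and answers Cuny's question. For $p>2$, it gives the optimal exponent $2$. For $p=1$, it shows that mean-L-stability and absolute Ces\`aro boundedness coincide.

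One may hope that the logarithm in \eqref{eq:log} can be removed on every space of type $q$. We show in Theorem~\ref{counter} that this is false for each $q\in(1,2]$, even for positive operators on uniformly convex Banach lattices.

\smallskip

The paper has three further sections. Section~2 contains the proof of the endpoint theorem, Section~3 the counterexample, and Section~4 an application to linear dynamics. Intervals of indices are intervals of integers, $|S|$ is the cardinality of $S$, and $(\varepsilon_k)$ is a sequence of independent Rademacher variables.

\section{Self-improvement on \texorpdfstring{$L^p(\Omega)$}{Lp} without positivity}

The argument of \cite{AAC} applies $T$ to a function of the form $(\sum_k f_k^p)^{1/p}$, and this is where positivity is needed. We work instead with square functions of an orbit sampled at random times.

\begin{thm}\label{main}
Let $\Omega$ be a measure space, let $1\le p<\infty$ and $q=\min\{p,2\}$, and let $X$ be a closed subspace of $L^p(\Omega)$. If $T\in\mathcal L(X)$ is mean-L-stable, then $T$ is $(q+\varepsilon)$-ACB for some $\varepsilon>0$. In particular, every ACB operator on $X$ is $q$-ACB, and $C_{q,\mathrm{ac}}(T)$ is bounded in terms of $p$ and $C_{1,\mathrm{ac}}(T)$ only.
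\end{thm}

We first obtain a weak type estimate, and then show that no orbit comes close to saturating it at a very high level. For such an orbit, many intermediate levels would contribute to a random sum whose total size is bounded. Gains from many scales were used to estimate $\|T^n\|$ in \cite{CCEL,Cuny} and \cite[Theorem~5.2]{Arnold}. The new difficulty is that a level set of an orbit consists of intervals of very different lengths, which cannot all be moved by the same power of $T$.

\subsection{Distribution of the orbit norms}

The decomposition into maximal intervals used in the first lemma also appears in \cite[Theorem~3.1]{Arnold}.

\begin{lemma}\label{submult}
For $R,R'\ge1$, we have $\Phi_T(RR')\le\Phi_T(R)\Phi_T(R')$. If $\Phi_T(R)\le\frac12R^{-q}$ for some $R>1$ and $q>0$, then $T$ is $(q+\varepsilon)$-ACB whenever $\varepsilon>0$ and $R^\varepsilon<2$, with a constant depending only on $R,q,\varepsilon$.
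\end{lemma}

\begin{proof}
Let $\|x\|\le1$. Split $\{1\le n\le N:\|T^nx\|>R\}$ into maximal intervals $(k,k+L]$. For each of them $\|T^kx\|\le R$, so at most $\Phi_T(R')L$ of its points satisfy $\|T^nx\|>RR'$. Summing proves the first claim. For the second, $\Phi_T(R^i)\le2^{-i}R^{-iq}$ yields
\[
\frac1N\sum_{n=1}^N\|T^nx\|^{q+\varepsilon}\le1+\sum_{i\ge0}R^{(i+1)(q+\varepsilon)}\,2^{-i}R^{-iq}<\infty .\qedhere
\]
\end{proof}

Thus a mean-L-stable operator satisfies $\Phi_T(R_0)\le1/16$ for some $R_0\ge1$. If $T$ is ACB, one may take $R_0=32C_{1,\mathrm{ac}}(T)$.

For ACB operators, the next estimate is \cite[Theorem~4.1]{Arnold}. Our proof uses the same Bernoulli sampling, which is in the spirit of Stein's maximal principle \cite{Stein}.

\begin{prop}\label{weak}
Let $X$ have type $q\in[1,2]$, so that $\E\|\sum\varepsilon_kx_k\|^q\le\tau\sum\|x_k\|^q$ for some $\tau\ge1$ and all finite families in $X$. If $R_0\ge1$ and $\Phi_T(R_0)\le1/16$, then
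\[
\Phi_T(R)\le64\,\tau R_0^{2q}\,R^{-q},\qquad R>0 .
\]
In particular, $T$ is $r$-ACB for every $0<r<q$.
\end{prop}

\begin{proof}
We may assume that $R\ge R_0$. Let $\|x\|\le1$ and $L\ge1$, and set
\[
E=\{n\in(L,2L]:\|T^nx\|>R\},\qquad G=\{k\in[1,2L]:\|T^kx\|\le R_0\}.
\]
Suppose that $E\neq\emptyset$. Let $y=\sum_{k\in G}\varepsilon_k\eta_kT^kx$, where the $\eta_k$ are Bernoulli variables of mean $1/|E|$ and all variables are independent. Then $\E\|y\|^q\le2\tau R_0^qL/|E|$.

Put $\rho_j=|E\cap(G+j)|/|E|\le1$. Since $G$ misses at most $L/8$ points of $[1,2L]$, we have $\frac1L\sum_{j=1}^L\rho_j\ge7/8$. With probability at least $1-e^{-\rho_j}\ge\rho_j/2$, some $k\in G\cap(E-j)$ has $\eta_k=1$. In that case, changing the sign of $\varepsilon_k$ shows that $\|T^jy\|>R$ with conditional probability at least $1/2$. Hence the expected proportion of $j\in[1,L]$ with $\|T^jy\|>R$ is at least $1/8$. This proportion is at most $1/16$ when $\|y\|\le R/R_0$. Therefore
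\[
\frac1{16}\le\Prob\bigl(\|y\|>R/R_0\bigr)\le\frac{2\tau R_0^{2q}L}{|E|R^q}.
\]
We sum the resulting bound for $|E|$ over $L=2^i<N$. The index $n=1$ does not contribute, because $\Phi_T(R_0)<1$ forces $\|T\|\le R_0$.
\end{proof}

\subsection{Square functions and Poisson sampling}

For the rest of the section, $X$, $T$ and $q$ are as in Theorem~\ref{main}, $\Phi_T(R_0)\le1/16$ with $R_0\ge1$, and $s=p/2$. A \emph{weight} is a finitely supported map $\nu:\N_0\to[0,\infty)$, and $\sigma_j\nu$ is its translate by $j$ steps to the right. Given $x\in X$, set
\[
w_k=\|T^kx\|^q,\qquad u(\nu)=\sum_k\nu_k|T^kx|^2,\qquad \cN(\nu)=\|u(\nu)^{1/2}\|_p^q .
\]
Thus $\cN(\nu)=\int_\Omega u(\nu)^s$ if $p\le2$, and $\cN(\nu)=\|u(\nu)\|_s$ if $p\ge2$. In both cases $\cN$ is nondecreasing and subadditive, and $\cN(\one_{\{k\}})=w_k$.

\begin{lemma}
There is $A\ge1$, depending only on $p$ and $R_0$, such that for every $x\in X$, every weight $\nu$, every $L\ge1$ and every $t>0$,
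\begin{equation}\label{W}
\bigl|\{1\le j\le L:\ \cN(\sigma_j\nu)>t\}\bigr|\le AL\,\cN(\nu)/t .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\sum_k\varepsilon_k\nu_k^{1/2}T^kx$. The inequalities of Khintchine, Kahane and Paley--Zygmund provide $c=c(p)>0$ such that
\[
\Prob\bigl(\|T^jy\|^q\ge c\,\cN(\sigma_j\nu)\bigr)\ge c\quad(j\ge1),\qquad \E\|y\|^q\le c^{-1}\cN(\nu).
\]
So the left-hand side of \eqref{W} is at most $c^{-1}\E\,|\{1\le j\le L:\|T^jy\|^q>ct\}|$. Since $L^p$ has type $q$, Proposition~\ref{weak} concludes the proof.
\end{proof}

For a weight $\mu$, let $\Pi_\mu$ be the random weight whose coordinates are independent Poisson variables with means $\mu_k$. Define
\[
F(\mu)=\E\,\cN(\Pi_\mu).
\]
Since $\Pi_{\mu+\mu'}$ is distributed as the sum of independent copies of $\Pi_\mu$ and $\Pi_{\mu'}$, the function $F$ is nondecreasing. When $p>2$, we put $r=\min\{s,2\}>1$ and use that $L^s$ has martingale type $r$ \cite{Pisier}: there is $\kappa=\kappa(p)$ such that every finite martingale difference sequence $(\Delta_a)$ in $L^s$ satisfies
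\begin{equation}\label{mart}
\E\Bigl\|\sum_a\Delta_a\Bigr\|_s\le\kappa\Bigl(\sum_a\E\|\Delta_a\|_s^r\Bigr)^{1/r}.
\end{equation}

\begin{lemma}\label{geometry}
\leavevmode
\begin{enumerate}
\item If $p\le2$, then $F$ is concave and $F(\mu+\mu')^{1/s}\ge F(\mu)^{1/s}+F(\mu')^{1/s}$.
\item If $p>2$, then $\cN(\mu)\le F(\mu)\le\cN(\mu)+\kappa\bigl(3\sum_k\mu_kw_k^r\bigr)^{1/r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s=1$, then $F$ is linear. If $s<1$, the formula $a^s=c_s\int_0^\infty(1-e^{-ta})t^{-1-s}dt$ and the Laplace transform of the Poisson law give
\[
F(\mu)=c_s\int_\Omega\int_0^\infty\Bigl(1-\exp\Bigl(-\sum_k\mu_k\bigl(1-e^{-t|T^kx|^2}\bigr)\Bigr)\Bigr)\frac{dt}{t^{1+s}} .
\]
The integrand is concave in $\mu$. The second claim is the reverse Minkowski inequality for nonnegative functions, applied in $L^s$ of the product of $\Omega$ with the probability space.

(2) The first inequality is Jensen's. For the second, apply \eqref{mart} to $u(\Pi_\mu)-u(\mu)$. A Poisson variable $P$ of mean $a$ satisfies $\E|P-a|^r\le\E|P-a|+\E|P-a|^2\le3a$.
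\end{proof}

\begin{lemma}\label{upper}
Let $S\subset(k_0,k_0+M]$ and $\theta,b,b'>0$. Assume that $w_{k_0}\le b$ and that $w_k\le b'$ for all $k\in S$. Then
\[
F(\theta\one_S)\le C_1\theta Mb+2b',\qquad\text{where }C_1=6144A^2 .
\]
\end{lemma}

\begin{proof}
Replacing $x$ by $T^{k_0}x$, we may assume that $k_0=0$. Let $\Pi=(\Pi_k)_{k\ge0}$ be independent Poisson variables of mean $\theta$. Fix $L\ge1$, and set
\[
J_L=[L,2L),\qquad G=\{k\in[0,2L):w_k\le4Ab\}.
\]
By \eqref{W}, $G$ misses at most $L/2$ points of $[0,2L)$. So each $k\in J_L$ lies in $G+j$ for at least half of the $j\in[1,L]$. Consequently, every weight $\nu$ supported in $J_L$ satisfies
\[
\frac1L\sum_{j=1}^L\cN(\nu\one_{G+j})\ge\frac12\,\cN(\nu).
\]
For $p\ge2$, this follows from the triangle inequality in $L^s$. For $p<2$, it follows from the inequality $u(\nu')^s\ge u(\nu')u(\nu)^{s-1}$, valid on $\{u(\nu)>0\}$ whenever $\nu'\le\nu$. Each term of the sum is at most $\cN(\nu)$, so at least a third of the terms are at least $\cN(\nu)/4$.

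We take $\nu=\Pi\one_{J_L}$. Since $\Pi\one_{G+j}$ has the same law as $\sigma_j(\Pi\one_G)$, inequality \eqref{W} and subadditivity give
\begin{align*}
\Prob\bigl(\cN(\Pi\one_{J_L})>t\bigr)&\le\frac3L\sum_{j=1}^L\Prob\bigl(\cN(\sigma_j(\Pi\one_G))>t/4\bigr)\\
&\le\frac{12A}t\,\E\sum_{k\in G}\Pi_kw_k\le\frac{96A^2\theta Lb}t .
\end{align*}
The intervals $J_L$ with $L=2^i\le M$ cover $S$, and the sum of $\sqrt{L/M}$ over these $L$ is at most $4$. Hence $Y=\cN(\Pi\one_S)$ satisfies
\[
\Prob(Y>t)\le\sum_L\Prob\Bigl(\cN(\Pi\one_{J_L})>\frac t4\sqrt{L/M}\Bigr)\le\frac{1536A^2\theta Mb}t .
\]
In particular, $\Prob(Y>t_0)\le1/2$ for $t_0=3072A^2\theta Mb$.

We finish with the stopping argument of Hoffmann-J\o rgensen \cite{HJ}. Let the unit masses which make up $\Pi\one_S$ arrive one at a time, as a Poisson process run for unit time. Stop when the value of $\cN$ at their sum first exceeds $t_0$; that value is then at most $t_0+b'$. By the strong Markov property, the sum of the later arrivals is, conditionally on the past, dominated in law by $\Pi\one_S$. Thus $\Prob(Y>t+t_0+b')\le\frac12\Prob(Y>t)$ for $t\ge0$. Since $\E Y<\infty$, integration gives $\E Y\le2t_0+2b'$.
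\end{proof}

\subsection{The blocks of an extremal orbit}

We fix
\[
B=40AC_1+2,\qquad\text{and an integer }D\ge1\text{ with }80A^38^{-D}\le1/10 .
\]
Let $\ell\ge1$ be an integer and let $\lambda\ge8^{\ell+1}$; both will be chosen in terms of $p$ and $A$ only. In this subsection, we assume that $\|x\|\le1$ and $N\ge1$ are such that
\begin{equation}\label{extremal}
E:=\{n\in[1,N]:w_n>\lambda\}\quad\text{satisfies}\quad|E|\ge\frac N{2\lambda}.
\end{equation}

For $S\subset[1,N]$, let $S^*$ be the union of the intervals $J\subset[1,N]$ such that $|S\cap J|\ge|J|/2$. Set $O_0=[1,N]$, and $O_i=\emptyset$ when $8^i\ge\max_{1\le n\le N}w_n$. For the other $i\ge1$, define by descending induction
\[
O_i=\{n\in[1,N]:w_n>8^i\}\cup O_{i+1}^* .
\]
These sets decrease, and $E\subset O_{\ell+1}$. A \emph{block of level $i$} is a maximal interval in $O_i$; we regard the level as part of the data of a block. The point $k_0$ which precedes such a block satisfies $w_{k_0}\le8^i$. A block $I$ of level $i\le\ell$ is \emph{rich} if
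\[
|E\cap I|\ge\frac{8^i|I|}{40A\lambda}.
\]
The block $[1,N]$ of level $0$ is rich. For $n\in E$ and $i\le\ell$, let $I_i(n)$ be the block of level $i$ containing $n$, and put
\[
d_i(n)=n-\min I_i(n).
\]
This number is nonincreasing in $i$. If $I$ meets $E$, we denote by $\Prob_I$ the uniform probability on $E\cap I$. Finally, for a block $I$ of level $i$ meeting $E$ and for $i\le j<l\le\ell$, we set
\[
\mu_I^{j,l}=\frac1{|E\cap I|}\,\one_{(I\cap O_j)\setminus O_{l+1}} .
\]

\begin{lemma}\label{blocks}
Let $i\le\ell$.
\begin{enumerate}
\item The rich blocks of level $i$ contain at least $\frac9{10}|E|$ points of $E$.
\item If $I$ is rich of level $i$ and $1\le L\le|I\cap O_{i+D}|$, then $\Prob_I(d_i<L)\le1/10$.
\item If $I$ is rich of level $i$ and $i<l\le\ell$, then $F(\mu_I^{i,l})\le B\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that every block $I$ of level $i$ satisfies
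\begin{equation}\label{size}
|I\cap O_l|\le2A\,8^{i-l}|I|,\qquad l\ge i .
\end{equation}
The case $l=i$ is trivial, so let $l>i$. An interval occurring in the definition of $O_{l+1}^*$ lies in $O_i$, hence in $I$ if it meets $I$. From these intervals, extract a cover of $I\cap O_{l+1}^*$ with overlap at most two. This gives $|I\cap O_{l+1}^*|\le4|I\cap O_{l+1}|$. Applying \eqref{W} at the point preceding $I$, we get $|I\cap O_l|\le A8^{i-l}|I|+4|I\cap O_{l+1}|$. Now \eqref{size} follows by descending induction on $l$.

(1) By \eqref{size}, $|O_i|\le2A8^{-i}N$. So the blocks which are not rich contain at most $8^i|O_i|/(40A\lambda)\le N/(20\lambda)\le|E|/10$ points of $E$.

(2) By \eqref{W}, at most $AL8^i/\lambda$ of the first $L$ points of $I$ belong to $E$. Hence $\Prob_I(d_i<L)\le40A^2L/|I|$, which is at most $80A^38^{-D}$ by \eqref{size}.

(3) Apply Lemma~\ref{upper} with $M=|I|$, $\theta=1/|E\cap I|$, $b=8^i$ and $b'=8^{l+1}\le\lambda$.
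\end{proof}

The next lemma is our lower bound. It is essential that all the blocks are tested with the same time horizon $L$.

\begin{lemma}\label{crossing}
Let $m,L\ge1$, and let $\mu_a=\mu_{I_a}^{j_a,l_a}$ be at most $m$ weights of the above form. Then
\[
\frac1m\sum_a\Prob_{I_a}\bigl(d_{l_a}<L\le d_{j_a}\bigr)\le\frac{4A}\lambda\,F\Bigl(\frac1m\sum_a\mu_a\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\mu=\frac1m\sum_a\mu_a$. For $1\le t\le L$, put
\[
\rho_t=\frac1m\sum_a\sum_k(\mu_a)_k\,\one_{E\cap I_a}(k+t)\le1 .
\]
With probability at least $1-e^{-\rho_t}\ge\rho_t/2$, the weight $\Pi_\mu$ charges a point of $E-t$, and then $\cN(\sigma_t\Pi_\mu)>\lambda$. Applying \eqref{W} to $\Pi_\mu$ and taking expectations, we obtain $\frac1L\sum_t\rho_t\le2AF(\mu)/\lambda$. On the other hand,
\[
\frac1L\sum_{t=1}^L\rho_t=\frac1m\sum_a\frac1{|E\cap I_a|}\sum_{n\in E\cap I_a}\frac{\bigl|([n-L,n)\cap I_a\cap O_{j_a})\setminus O_{l_a+1}\bigr|}L .
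\]
Suppose that $d_{l_a}(n)<L\le d_{j_a}(n)$. Then $[n-L,n]$ is contained in $I_a\cap O_{j_a}$ but not in $O_{l_a}$. As $O_{l_a+1}^*\subset O_{l_a}$, more than half of its points lie outside $O_{l_a+1}$, and $n$ is not one of them. The last fraction is therefore at least $1/2$, which proves the lemma.
\end{proof}

\subsection{The endpoint estimate}

\begin{proof}[Proof of Theorem~\ref{main}]
We choose $\ell$ and $\lambda$, in terms of $p$ and $A$, so that \eqref{extremal} is impossible. This gives $\Phi_T(\lambda^{1/q})\le1/(2\lambda)$. The theorem, including the dependence of the constants, then follows from Lemma~\ref{submult}.

\medskip
\noindent\emph{Case 1: $p\le2$.} Choose an integer $m$ with $m^s>5AB$, and let $\ell=m(D+1)$ and $\lambda=8^{\ell+1}$. Assume \eqref{extremal}. Let $i\le\ell-D$, let $I$ be a rich block of level $i$, and take $L=|I\cap O_{i+D}|$. Then $d_{i+D}<L$ on $E\cap I$. Lemma~\ref{blocks}(2) and Lemma~\ref{crossing}, applied to a single weight, give
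\[
F(\mu_I^{i,i+D})\ge\frac9{10}\cdot\frac\lambda{4A}.
\]
The weight $\mu^{(i)}=|E|^{-1}\one_{O_i\setminus O_{i+D+1}}$ dominates the convex combination $\sum_I\frac{|E\cap I|}{|E|}\mu_I^{i,i+D}$, taken over the blocks of level $i$ which meet $E$. The concavity of $F$ and Lemma~\ref{blocks}(1) yield
\[
F(\mu^{(i)})\ge\Bigl(\frac9{10}\Bigr)^2\frac\lambda{4A}\ge\frac\lambda{5A}.
\]
The weights $\mu^{(a(D+1))}$, $0\le a<m$, have disjoint supports, and their sum is at most $\mu_{[1,N]}^{0,\ell}$. By Lemmas~\ref{geometry}(1) and~\ref{blocks}(3), we get $m^s\lambda/(5A)\le B\lambda$. This contradicts the choice of $m$.

\medskip
\noindent\emph{Case 2: $p>2$.} Concavity is no longer available, and we follow a random chain of nested blocks instead. Let $\delta=1/(100A)$, and choose integers $m,M$ with
\[
8A\kappa B\,m^{1/r}<m/5,\qquad 2BM^{-1/s}\le\delta .
\]
By Ramsey's theorem, we can choose $\ell$ so that every two-colouring of the three-element subsets of $\Lambda=D\N_0\cap[0,\ell]$ has a monochromatic set of size $\max\{m,M\}+2$. Finally, choose $\lambda\ge8^{\ell+1}$ with
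\[
4A\kappa\,8^{\ell+1}(120A\lambda)^{1/r}\le\delta\lambda .
\]

Assume \eqref{extremal}, and put $V_I^{j,l}=u(\mu_I^{j,l})/\lambda\in L^s_+$. If $I$ is rich of level $i$, then $\|V_I^{i,l}\|_s\le B$ by Lemmas~\ref{geometry}(2) and~\ref{blocks}(3). Moreover, $\mu_I^{j,l}$ has total mass at most $40A\lambda$, and $w_k\le8^{\ell+1}$ on its support. Lemmas~\ref{crossing} and~\ref{geometry}(2) therefore give, for any $L,m'\ge1$ and at most $m'$ rich blocks $I_a$,
\begin{equation}\label{cross2}
\sum_a\Prob_{I_a}\bigl(d_{l_a}<L\le d_{j_a}\bigr)\le4A\Bigl\|\sum_aV_{I_a}^{j_a,l_a}\Bigr\|_s+m'\delta .
\end{equation}

\emph{Selection of levels.} Let $\E_E$ denote the average over $n\in E$. Write $V_i^{j,l}(n)=V_{I_i(n)}^{j,l}$, and let $g_i(n)$ be $1$ if $I_i(n)$ is rich and $0$ otherwise. Call a triple $i<j<l$ in $\Lambda$ \emph{small} if
\[
\E_E\bigl[g_i\|V_i^{j,l}\|_s\bigr]\le\delta .
\]
For $i<j_0<\dots<j_M$ in $\Lambda$, we have $\sum_{b=1}^MV_i^{j_{b-1},j_b}\le2V_i^{i,j_M}$. These functions are nonnegative, so $g_i\sum_b\|V_i^{j_{b-1},j_b}\|_s^s\le(2B)^s$. By H\"older's inequality and the choice of $M$, one of the triples $(i,j_{b-1},j_b)$ is small. Hence the monochromatic set provides levels $i_0<\dots<i_{m+1}$ in $\Lambda$ all of whose triples are small. From now on, we write $a$ instead of $i_a$ in the symbols $I_{i_a}$, $d_{i_a}$, $g_{i_a}$ and $V_{i_a}^{i_b,i_c}$.

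\emph{Upper bound.} Let $\mathcal G_a$ be the $\sigma$-algebra on $E$ generated by $n\mapsto I_a(n)$. For $1\le a\le m$, set
\[
\chi_a=g_{a-1}g_a,\qquad Z_a=\chi_aV_a^{a,a+1}.
\]
Then $Z_a$ is $\mathcal G_a$-measurable and $\|Z_a\|_s\le B$. By the definition of the weights,
\[
0\le\E_E[Z_a\mid\mathcal G_{a-1}]\le g_{a-1}V_{a-1}^{a,a+1}.
\]
We use the smallness of $(i_{a-1},i_a,i_{a+1})$ for these conditional expectations, and \eqref{mart} for the differences $Z_a-\E_E[Z_a\mid\mathcal G_{a-1}]$. This gives
\begin{equation}\label{Zupper}
\E_E\Bigl\|\sum_{a=1}^mZ_a\Bigr\|_s\le m\delta+2\kappa Bm^{1/r}.
\end{equation}

\emph{Lower bound.} For $n\in E$, take the horizon $L(n)=d_{m+1}(n)+1$, and let
\[
P_a(n)=\Prob_{I_a(n)}\bigl\{n':\ d_{a+1}(n')<L(n)\le d_a(n')\bigr\}.
\]
Applying \eqref{cross2} for each fixed $n$, we get
\begin{equation}\label{Zlower}
\sum_{a=1}^m\chi_aP_a\le4A\Bigl\|\sum_{a=1}^mZ_a\Bigr\|_s+m\delta .
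\end{equation}
Fix $n$ with $\chi_a(n)=1$, and write $I=I_a(n)$ and $L=L(n)$. The event $\{d_{m+1}<L\}$ is the union of
\[
\{d_a<L\},\qquad\{d_{a+1}<L\le d_a\},\qquad\{d_{m+1}<L\le d_{a+1}\}.
\]
Since $L\le|I_{m+1}(n)|$ and $i_{m+1}\ge i_a+D$, the first event has $\Prob_I$-probability at most $1/10$ by Lemma~\ref{blocks}(2). The third is empty if $a=m$. Otherwise, by \eqref{cross2}, its probability is at most $4A\|V_a^{a+1,m+1}(n)\|_s+\delta$.

By symmetry in $n$ and $n'$, the average of $\Prob_I\{n':d_{m+1}(n')\le d_{m+1}(n)\}$ over $n\in E\cap I$ is at least $1/2$. Also, $\chi_a$ is $\mathcal G_a$-measurable, and $\E_E\chi_a\ge4/5$ by Lemma~\ref{blocks}(1). Using the smallness of $(i_a,i_{a+1},i_{m+1})$ when $a<m$, we obtain
\[
\E_E[\chi_aP_a]\ge\frac45\Bigl(\frac12-\frac1{10}\Bigr)-4A\delta-\delta\ge\frac14 .
\]
Together with \eqref{Zupper} and \eqref{Zlower}, this gives
\[
\frac m4\le(4A+1)m\delta+8A\kappa Bm^{1/r}<\frac m{20}+\frac m5,
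\]
which is absurd.
\end{proof}

\begin{cor}
Let $1\le p<\infty$ and $t>0$. All ACB operators on $L^p[0,1]$ are $t$-ACB if and only if $t\le\min\{p,2\}$.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{main}. If $t>p$, choose $\alpha$ with $1/t\le\alpha<1/p$. By \cite[Example~3.10]{AAC}, the backward shift on $\ell^p$ weighted by $\omega_k=k^{-\alpha}$ is ACB and not $t$-ACB. This space is isomorphic to a complemented subspace of $L^p[0,1]$, and we extend the shift by zero. For $p>2$ and $t>2$, examples are given in \cite[Proposition~2.8]{Cuny}.
\end{proof}

\begin{remark}
A positive mean-L-stable operator on $L^p(\Omega)$ is $p$-ACB for every $1\le p<\infty$. For $p>2$, it is ACB by Theorem~\ref{main}, and then \cite[Theorem~2.1]{AAC} applies. We have not tried to optimize the constants in Theorem~\ref{main}; they are far larger than the one obtained in \cite{AAC} for positive operators.
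\end{remark}

\section{Shifts on Banach lattices of type \texorpdfstring{$p$}{p}}

Li and Li \cite[Theorem~1.4]{LiLi} found a positive operator on a $p$-convex Banach lattice which is $r$-ACB exactly when $r<p$. Their space is a $c_0$-sum, so it has neither finite cotype nor nontrivial type. We show that the same behaviour occurs when the lattice is also $2p$-concave. We refer to \cite[Sections~1.d and~1.f]{LT} for convexity and concavity.

\begin{thm}\label{counter}
Let $1\le p<\infty$. There are a Banach lattice $X$, $p$-convex and $2p$-concave with constants one, and a positive operator on $X$ which is $r$-ACB for every $0<r<p$ but not $p$-ACB. If $1<p\le2$, then $X$ is uniformly convex and has type $p$. If $p=1$, then $X$ has cotype $2$.
\end{thm}

The example is a direct sum of the following finite shifts.

\begin{prop}\label{finite}
For all integers $K,h\ge1$, there are $N\ge h$ and a lattice norm on the sequences indexed by $[0,N)$, $2$-concave with constant one, such that the shift given by $Se_k=e_{k+1}$ for $k<N-1$ and $Se_{N-1}=0$ satisfies:
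\begin{enumerate}
\item $\|e_0\|=1$ and $\frac1N\sum_{j=0}^{N-1}\|S^je_0\|=K+1$;
\item $\|S^j\|\le3$ for $1\le j\le h$;
\item for every $x$ and every $1\le H\le4N$, at least half of the $j\in[1,H]$ satisfy $\|S^jx\|\le10^4\|x\|$.
\end{enumerate}
\end{prop}

We need a set of integers with small correlations.

\begin{lemma}\label{random}
Let $L\ge2$ and $M\ge1$ be integers. For every sufficiently large multiple $\gamma$ of $L$, there is $P\subset\N_0$ with exactly one point in each interval $[iL,(i+1)L)$ and such that
\[
|\{k\in J:\ k\in P,\ k+v\in P\}|\le2\gamma/L^2
\]
for all $1\le v\le\gamma^{2M}$ and all intervals $J\subset[0,\gamma^{2M}]$ of length $\gamma$.
\end{lemma}

\begin{proof}
Choose the points independently and uniformly. For fixed $J$ and $v$, the count has mean at most $\gamma/L^2$. It depends on at most $4\gamma/L$ of the choices, and changing one choice changes it by at most $2$. By the bounded differences inequality \cite{McD}, it exceeds $2\gamma/L^2$ with probability at most $\exp(-\gamma/(8L^3))$. There are only polynomially many pairs $(J,v)$ in terms of $\gamma$, so a union bound concludes.
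\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite}]
\emph{Construction.} Let $L=18K\,4^{K+1}$. Consider the words of length at most $K$ in the letters $1,\dots,L$. We write $|b|$ for the length of $b$, $bl$ for its children and $b^-$ for its parent, with $\emptyset^-=\emptyset$. Each word counts as an extension of itself. List the words in lexicographic order as $b_1=\emptyset,b_2,\dots,b_M$. The extensions of a word then form a segment of the list, beginning with that word. Take $\gamma\ge8$ and $P$ from Lemma~\ref{random}, and put
\[
s_{b_i}=h\gamma^{2(M-i)+1},\qquad N=s_\emptyset .
\]
A \emph{$b$-cell} is an interval $[is_b,(i+1)s_b)$, and $P_b$ is the union of the $b$-cells with index $i\in P$. Starting from $E_\emptyset=[0,N)$, we define unions $E_b$ of $b$-cells. Let $E_b^\circ$ be obtained from $E_b$ by deleting the first $s_b/\gamma$ points of each $b$-cell, and set
\[
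E_{bl}=P_{bl}\cap\Bigl(E_b^\circ\setminus\bigcup_{l'<l}E_{bl'}\Bigr).
\]
The set in parentheses is a union of intervals $[i\gamma s_{bl},(i+1)\gamma s_{bl})$, and $P_{bl}$ occupies exactly the proportion $1/L$ of each of them. So the sets $E_{b1},\dots,E_{bL}$ are disjoint, and they fill the proportion
\[
\frac1R:=\Bigl(1-\frac1\gamma\Bigr)\Bigl(1-\Bigl(1-\frac1L\Bigr)^L\Bigr)\in\Bigl[\frac12,\frac34\Bigr]
\]
of each $b$-cell of $E_b$. For $0\le d\le K-|b|$, let $E_b^{(d)}$ be the union of the $E_{b'}$ over the extensions $b'$ of $b$ of length $|b|+d$. By induction, it fills the proportion $R^{-d}$ of each $b$-cell of $E_b$.

For a family $c=(c_b)$ of nonnegative numbers, define recursively
\[
\langle c\rangle_b=c_b+\Bigl(\sum_l\langle c\rangle_{bl}^2\Bigr)^{1/2},
\]
where the sum is empty if $|b|=K$. Our norm is
\[
\|x\|=\langle c(x)\rangle_\emptyset,\qquad c_b(x)=R^{|b|}\sum_{k\in E_b}|x_k| .
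\]
It is built from $\ell^1$- and $\ell^2$-sums, so it is a lattice norm which is $2$-concave with constant one, by Minkowski's inequality. It dominates the sum of the $c_b(x)$ along any branch. The words $b$ with $k\in E_b$ form a branch, so $\|e_k\|=\sum_{d=0}^KR^d\one_{E_\emptyset^{(d)}}(k)$. This gives (1).

Now let $x\ge0$ with $\|x\|=1$; in particular $\sum_kx_k\le1$. Let $1\le j\le H\le4N$. Call a word $b$ \emph{fast} if $\gamma s_b\le H$, and \emph{slow} otherwise. The slow words form a nonempty initial segment of the list. Split $c(S^jx)=c'+c''$ into its slow and fast parts, so that $\|S^jx\|\le\langle c'\rangle_\emptyset+\langle c''\rangle_\emptyset$.

\emph{Slow words.} If $b$ is slow and $k\in[0,N)$, then
\begin{equation}\label{parent}
k+j\in E_b\ \Longrightarrow\ k\in E_{b^-}.
\end{equation}
This is trivial for $b=\emptyset$. Otherwise $E_b\subset E_{b^-}^\circ$ and $s_{b^-}/\gamma\ge\gamma s_b>H$, so $k$ and $k+j$ lie in the same $b^-$-cell. Since the sets $E_{bl}$ are disjoint, \eqref{parent} gives $\sum_lc'_{bl}\le Rc_b(x)$. Induction from the leaves then shows that $(\sum_l\langle c'\rangle_{bl}^2)^{1/2}\le R\langle c(x)\rangle_b$ for every $b$. Hence
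\[
\langle c'\rangle_\emptyset\le1+R\le3 .
\]
When $H=h$, all words are slow, and (2) follows.

\emph{Fast words.} Let $\mathcal M$ be the set of fast words whose parent is slow. These parents all lie on the branch leading to the last slow word, so $|\mathcal M|\le KL$. For $f\in\mathcal M$, put
\[
\psi_f=\sum_{d=0}^{K-|f|}R^{|f|+d}\one_{E_f^{(d)}}\le2^{K+1}\one_{E_f}.
\]
Since $\langle c''\rangle_f\le\sum_kx_k\psi_f(k+j)$, we have
\begin{equation}\label{double}
\langle c''\rangle_\emptyset^2=\sum_{f\in\mathcal M}\langle c''\rangle_f^2\le\sum_{f\in\mathcal M}\sum_{k,k'}x_kx_{k'}\,\psi_f(k+j)\psi_f(k'+j).
\end{equation}
Let $j$ be uniformly distributed on $[1,H]$. As $H\ge\gamma s_f$, the interval $k+[1,H]$ is covered by at most $3H/(\gamma s_f)$ groups of $\gamma$ consecutive $f$-cells. Each group has at most $2\gamma/L$ cells in $P_f$. Thus
\begin{equation}\label{onepoint}
\Prob\bigl(k+j\in E_f^{(d)}\bigr)\le6R^{-d}/L .
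\end{equation}
If $k'-k\ge s_f$, the difference between the indices of the $f$-cells of $k'+j$ and $k+j$ is positive and takes at most two values. So Lemma~\ref{random} gives
\begin{equation}\label{twopoint}
\Prob\bigl(k+j\in E_f,\ k'+j\in E_f\bigr)\le12/L^2,\qquad|k-k'|\ge s_f .
\end{equation}

Let $s'_f$ be the smallest $s_b$ among the extensions $b$ of $f$. Write the right-hand side of \eqref{double} as $\Sigma_1+\Sigma_2$, where $\Sigma_1$ collects the terms with $|k-k'|\ge s'_f$. The intervals $[s'_f,s_f)$, $f\in\mathcal M$, are disjoint. So, for a given pair $(k,k')$, estimate \eqref{twopoint} applies to all but at most one of the $f$ occurring in $\Sigma_1$. For that one, we use \eqref{onepoint} with $d=0$. We obtain
\[
\E\,\Sigma_1\le4^{K+1}\Bigl(\frac6L+KL\cdot\frac{12}{L^2}\Bigr)\le1,\qquad\text{hence}\qquad\Prob(\Sigma_1>4)\le\frac14 .
\]

To estimate $\Sigma_2$, let $Q$ range over the intervals $[is'_f,(i+1)s'_f)$, and write $a=f^-$. By \eqref{parent} applied to $a$, only the points $k\in E_{a^-}$ contribute to the term indexed by $f$. Put
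\[
x_{f,Q}=\sum_{k\in Q\cap E_{a^-}}x_k,\qquad\xi_{f,Q}=x_{f,Q}\max_{k\in Q}\psi_f(k+j).
\]
The pairs occurring in $\Sigma_2$ lie in equal or adjacent intervals $Q$, so $\Sigma_2\le3\sum_{f,Q}\xi_{f,Q}^2$.

If $d$ is the largest integer with $n\in E_f^{(d)}$, then $\psi_f(n)\le4R^{|f|+d}$. So \eqref{onepoint} yields $\Prob(\psi_f(k+j)>t)\le24R^{|f|}/(Lt)$ for all $t>0$. The function $\psi_f$ is constant on each $Q$, so its maximum on $Q+j$ is attained at an endpoint. Therefore
\[
\Prob(\xi_{f,Q}>t)\le\frac{\alpha_{f,Q}}t,\qquad\text{where}\quad\alpha_{f,Q}=\frac{48R^{|f|}x_{f,Q}}L .
\]
Each parent $a$ has at most $L$ children, and the parents lie on one branch. Hence
\[
\sum_{f,Q}\alpha_{f,Q}\le48R^2\sum_ac_{a^-}(x)\le96R^2\le384 .
\]
Since $\E\min\{\xi_{f,Q},t\}^2\le2\alpha_{f,Q}t$, it follows that
\[
\Prob\Bigl(\sum_{f,Q}\xi_{f,Q}^2>t^2\Bigr)\le\sum_{f,Q}\Prob(\xi_{f,Q}>t)+\frac1{t^2}\sum_{f,Q}\E\min\{\xi_{f,Q},t\}^2\le\frac{1152}t .
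\]
Take $t=4608$. With probability at least $1/2$, we then have $\|S^jx\|\le3+(4+3t^2)^{1/2}\le10^4$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
For $K\ge1$, let $X_K$, $S_K$ and $N_K$ be given by Proposition~\ref{finite}, with $h=1$ if $K=1$ and $h=4N_{K-1}$ otherwise. Let $X$ be the $\ell^2$-sum of the $X_K$, which is $2$-concave with constant one, and let $T=\bigoplus_KS_K$. By (2), $T$ is bounded. By (1), it is not ACB.

Given $H\ge1$, let $K$ be the least integer with $H\le4N_K$. If $K'>K$, then $\|S_{K'}^j\|\le3$ for $1\le j\le H$. If $K'<K$, then $S_{K'}^j=0$ for $j\ge H/4$. By (3), for every $x\in X$, at least a quarter of the $j\in[1,H]$ satisfy $\|T^jx\|\le10^4\|x\|$. So $T$ is mean-L-stable. Every Banach space has type $1$, so Proposition~\ref{weak} shows that $T$ is $r$-ACB for all $r<1$. This settles the case $p=1$.

For $p>1$, take the $p$-convexification of $X$, whose norm is $\||x|^p\|^{1/p}$. It is $p$-convex and $2p$-concave with constants one. Since $|Tx|^p=T(|x|^p)$, the shift $T$ is $r$-ACB on this space if and only if it is $(r/p)$-ACB on $X$. The assertions on uniform convexity, type and cotype follow from the convexity and concavity of the lattice; see \cite[Section~1.f]{LT}.
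\end{proof}

\section{Mean Li--Yorke chaos and distributional chaos}

We use two known characterizations. An operator $T$ is mean Li--Yorke chaotic if and only if, for some $x$, the averages $\frac1N\sum_{n=1}^N\|T^nx\|$ have lower limit $0$ and upper limit $\infty$ \cite[Theorem~5]{BBP}. It is distributionally chaotic if and only if, for some $y$, the sequence $\|T^ny\|$ tends to $0$ along one set of upper density one and to $\infty$ along another \cite{BBMP13}.

Bernardes, Bonilla and Peris asked whether the first property can hold without the second \cite[Question~16]{BBP}. Li and Li \cite{LiLi} showed that it can on a $c_0$-sum of $\ell^1$-spaces, and that it cannot on a Hilbert space. Like theirs, our positive result rests on the equivalence of mean-L-stability and absolute Ces\`aro boundedness.

\begin{cor}
Assume that $X$ is a closed subspace of $L^1(\Omega)$, or that $X$ has nontrivial type. Then every mean Li--Yorke chaotic operator on $X$ is distributionally chaotic. This implication fails on some Banach lattice of cotype $2$.
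\end{cor}

\begin{proof}
Let $x$ be as above and let $Y$ be the closed linear span of its orbit. The restriction $T|_Y$ is not ACB. By Theorem~\ref{main} or Proposition~\ref{weak}, $\Phi_{T|_Y}$ is identically $1$. For $k\ge1$, consider the open subsets of $Y$
\begin{align*}
U_k&=\bigl\{y:\ |\{1\le n\le N:\|T^ny\|>k\}|>(1-1/k)N\text{ for some }N\ge1\bigr\},\\
U_k'&=\Bigl\{y:\ \frac1N\sum_{n=1}^N\|T^ny\|<\frac1k\text{ for some }N\ge k\Bigr\}.
\end{align*}
The set $U_k'$ contains the linear span of the orbit of $x$, so it is dense. To see that $U_k$ is dense, let $z\in Y$. There are arbitrarily small $y\in Y$ such that, for some $N$, we have $\|T^ny\|>2k$ for more than $(1-\frac1{2k})N$ indices $n\in[1,N]$. For each such $n$, at most one $t\in\{1,\dots,2k\}$ satisfies $\|T^n(z+ty)\|\le k$. Hence $z+ty\in U_k$ for one of these $t$. By Baire's theorem, some vector lies in all the sets $U_k$ and $U_k'$. Its orbit norms tend to $\infty$ and to $0$ along sets of upper density one, so $T$ is distributionally chaotic.

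For the last assertion, take the operator of Theorem~\ref{counter} with $p=1$. It is not ACB, and the vectors whose orbit is eventually zero are dense. So it is mean Li--Yorke chaotic by the criterion of \cite[Theorem~9]{BBP}. Since $\Phi_T(R)<1$ for some $R$, no orbit tends to infinity along a set of upper density one.
\end{proof}

\end{document}
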